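\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\id}{id}

\title[Finite cyclicity in piecewise smooth systems]{The Hilbert--Arnold problem for piecewise smooth systems with elementary equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Discontinuous vector fields on the sphere, with finitely many zones separated by smooth curves that may meet at corners, are considered. It is proved that, in a generic $k$-parameter family, every limit periodic set whose equilibria are elementary has finite cyclicity. The bound depends only on $k$ and on the number of zones that meet at a point. Tangencies of any order are allowed, and so are foci, weak foci, nodes, saddles and saddle-nodes on the switching set. As a consequence, the number of limit cycles is uniformly bounded for an open and dense set of families with elementary equilibria. The proof shows that a large number of periodic orbits forces the closing equations to be extremely close to those of a center, and that such centers form a set of high codimension.
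\end{abstract}

\maketitle

\section{Introduction and main results}\label{se:1}

Bounding the number of limit cycles is a central problem for planar discontinuous systems, and most of the work on it concerns two linear zones separated by a straight line. These systems can have three limit cycles \cite{HY,LP}, and Freire, Ponce, Torregrosa and Torres \cite{FPTT} showed that all three can bifurcate from infinity. A uniform upper bound was found in \cite{CFN}, and the recent preprint \cite{XY} lowers it to three.

\medskip

Piecewise linear systems are the first approximation to nonlinear ones, where the corresponding question is how many limit cycles can be born from a singular point or from a polycycle. This number is the \emph{cyclicity}. As pointed out in \cite[Section 6]{FPTT}, the usual tools for bounding it break down for discontinuous systems, whose return maps are not analytic. Bifurcations of low codimension are described in \cite{GST,KRG}, and several classes of polycycles in \cite{AGN,San}. To our knowledge there is no general finiteness theorem, even for the point where two foci collide on the switching line.

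\medskip

For smooth vector fields, the Hilbert--Arnold problem asks for a proof that the number of limit cycles is bounded in a generic finite-parameter family. Ilyashenko and Yakovenko \cite{IY95} solved it when all equilibria are elementary, and Kaloshin \cite{Kal} made their bound explicit. A solution without that restriction appears in the preprint \cite{HA}, which rests on the manuscript \cite{OAI}. We use neither of these two works. Here we prove the Ilyashenko--Yakovenko theorem for discontinuous systems.

\medskip

Their method uses that the regular transitions along a polycycle are generic and independent of each other. Three new difficulties arise at a switching curve. First, a periodic orbit can cross it at several points that collide in the limit, so the same germ enters the closing equations several times. Second, many limit cycles can shrink to a single point, leaving no regular transition at all. Third, a weak focus on the switching curve takes part in polycycles, and its unfolding need not have a smooth polynomial normal form.

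\medskip

Let $\Sigma\subset\Sp$ be a finite graph whose edges are smooth arcs or smooth closed curves. The components of $\Sp\setminus\Sigma$ are the \emph{zones}. We assume that each edge separates two different zones, and that the closure of each zone is a surface with corners whose angles at the vertices differ from $0$, $\pi$ and $2\pi$. Let $d\ge2$ be a bound for the number of zones that meet at a point. A \emph{system} $Z=(X_\sigma)$ assigns a $C^\infty$ vector field $X_\sigma$ on $\Sp$ to each zone $\sigma$, and its trajectories are the Filippov solutions \cite{Fil} of
\[
\dot z=X_\sigma(z)\quad\text{if } z\in\sigma .
\]
A \emph{$k$-parameter family} $F=(F_\lambda)_{\lambda\in\Lambda}$ is a system depending smoothly on a point of a compact $k$-dimensional manifold $\Lambda$, possibly with boundary. Systems and families carry the $C^\infty$ topology.

An \emph{equilibrium} is a zero of some $X_\sigma$ in $\overline\sigma$. It is \emph{elementary} if it has a non-zero eigenvalue. A \emph{tangency} is a point of an edge where the normal component of an adjacent field vanishes. A \emph{crossing periodic orbit} is a closed trajectory that avoids the vertices and meets $\Sigma$, if at all, only at points where both fields cross it transversally in the same direction.

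The cyclicity $\Cycl(Z,\Gamma)$ of a compact set $\Gamma$ is the supremum of the integers $N$ for which there are systems $Z_i\to Z$, each with $N$ different crossing periodic orbits, all converging to $\Gamma$ in the Hausdorff metric. If it is positive, $\Gamma$ is a \emph{limit periodic set}, as in \cite{Rou}. We call $\Gamma$ elementary if all its equilibria are elementary. Note that all smooth perturbations of $Z$ are allowed, not only those in a given family, and that non-isolated periodic orbits are counted too.

\begin{theorem}\label{thm:1}
For all $k$ and $d$ there is an integer $E(k,d)$ such that, for a residual set of $k$-parameter families $F$,
\[
\Cycl(F_\lambda,\Gamma)\le E(k,d)
\]
for every $\lambda\in\Lambda$ and every elementary limit periodic set $\Gamma$ of $F_\lambda$.
\end{theorem}

The global consequence is the following.

\begin{theorem}\label{thm:2}
Among the $k$-parameter families with only elementary equilibria, those $F$ with the following property form an open and dense set. There is a constant $C$ such that, for every family $F'$ near $F$ and every $\lambda\in\Lambda$, the system $F'_\lambda$ has at most $C$ crossing periodic orbits, and at most $C$ pairwise disjoint closed trajectories of any kind, sliding ones included.
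\end{theorem}

The hypothesis of Theorem~\ref{thm:2} is an open condition. It holds for generic one-parameter families. It also holds, for any number of parameters, if each $X_\sigma$ has non-vanishing divergence in $\overline\sigma$. Taking $\Gamma$ to be a point in Theorem~\ref{thm:1}, we bound the degenerate Hopf bifurcations on the switching set.

\begin{corollary}\label{coro:3}
In a generic $k$-parameter family, at most $E(k,d)$ crossing limit cycles bifurcate from any point of $\Sigma$ at which each adjacent field is non-zero or has an elementary equilibrium. This includes fold--fold, focus--fold and focus--focus points of any order.
\end{corollary}

We do not treat non-elementary equilibria, and the proof gives no explicit value for $E(k,d)$.

\medskip

As in \cite{IY95}, we start from finitely smooth normal forms. We then replace the Khovanskii reduction used there by a different argument. From a large set of periodic orbits we select a well spaced subset, and we replace the smooth functions in the closing equations by Taylor polynomials. By o-minimality, a tiny correction makes these equations hold identically, so that they describe a center. The limits of such centers have high codimension, and a generic family avoids them. The correction is modeled on Duff's rotated vector fields \cite{Duf}, and the use of interpolation to handle colliding points comes from Grigoriev and Yakovenko \cite{GY}.

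\medskip

Section~\ref{se:2} describes the limit periodic sets and Section~\ref{se:3} the normal forms. The closing equations are set up in Section~\ref{se:4}. Section~\ref{se:5} passes from many periodic orbits to a center, and Section~\ref{se:6} proves Theorems~\ref{thm:1} and~\ref{thm:2}. Section~\ref{se:7} returns to the systems of \cite{FPTT}.

\section{About the limit periodic sets}\label{se:2}

We use repeatedly the following consequence of the Jordan curve theorem.
\begin{enumerate}
\item[(J)] If an open arc, contained in a zone or in an edge, is transversal to the adjacent fields, then a crossing periodic orbit meets it at most once. Hence the same is true for a limit periodic set.
\end{enumerate}

A \emph{weak focus} is an equilibrium with non-zero imaginary eigenvalues. The \emph{order} of a weak focus or of a resonant saddle is the index of the first non-zero resonant coefficient in its formal orbital normal form. The order of a saddle-node is its multiplicity minus one, and the other elementary equilibria have order zero.

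Vertices, tangencies and equilibria are the \emph{special} points. A special point is \emph{simple} if it is a hyperbolic saddle off $\Sigma$, a vertex that is not a tangency, or an interior point of an edge where one field has a quadratic tangency and the other is transversal. It is \emph{degenerate} if it is neither simple nor a hyperbolic node or focus off $\Sigma$. A \emph{connection} is a crossing orbit that contains no special point and tends to one at each end.

\begin{lemma}\label{lem:4}
For a residual set of $k$-parameter families, every system of the family has the following properties.
\begin{enumerate}[(a)]
\item The normal components along the edges have zeros of multiplicity at most $k+1$, and the elementary equilibria have order at most $k$.
\item There are at most $k$ degenerate points.
\item There are at most $k$ connections between simple points.
\end{enumerate}
\end{lemma}

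\begin{proof}
Statements (a) and (b) follow from the jet and multijet transversality theorems, since each degenerate point imposes at least one condition. Simple points persist under perturbation. Each has finitely many incoming and outgoing orbits, which depend smoothly on the system. Thus a connection between simple points is given by one equation, and different connections can be broken independently by perturbations in disjoint flow boxes. The systems with $k+1$ such connections therefore lie in countably many submanifolds of codimension $k+1$, which proves (c).
\end{proof}

Near a weak focus of order at most $k$, every nearby field has at most $2k+1$ small periodic orbits, by Rolle's theorem applied to the displacement map. Near any other elementary equilibrium it has none.

\begin{lemma}\label{lem:5}
Let $Z$ satisfy (a)--(c) and let $\Gamma$ be an elementary limit periodic set. Then $\Gamma\cap\Sigma$ is finite, and $\Gamma$ is one of the following:
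\begin{enumerate}[(i)]
\item a weak focus off $\Sigma$, with cyclicity at most $2k+1$;
\item a crossing periodic orbit;
\item the union of at most $12dk+1$ special points, none of them a node or focus off $\Sigma$, and at most $6dk$ connections.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from (a) and (J). Periodic orbits cannot approach a hyperbolic node or focus off $\Sigma$. One that passes near a weak focus off $\Sigma$ closes after one turn, by (J), and this gives (i).

Otherwise, let $\mathcal S$ be the finite set of special points of $\Gamma$. Every other point of $\Gamma$ is a regular point in a zone or a crossing point. By (J), $\Gamma$ meets a flow box around it in exactly one orbit arc. So $\Gamma\setminus\mathcal S$ is a closed one-dimensional submanifold of $\Sp\setminus\mathcal S$. Since $\Gamma$ is connected, either (ii) holds or all components of $\Gamma\setminus\mathcal S$ are connections.

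Each end of a connection at $p\in\mathcal S$ eventually lies in one zone $\sigma$. If $p$ is a focus of $X_\sigma$, there is no such end. Otherwise, in suitable $C^1$ coordinates (see Proposition~\ref{prop:6}), $p$ is surrounded by arbitrarily small homothetic ellipses or parallelograms whose sides are transversal to $X_\sigma$. Such a curve meets $\sigma$ in at most five transversal arcs. By (J) there are at most $5d$ ends at $p$. From (b) and (c) we get at most $5dk+k$ connections. Unless $\Gamma$ is a point, every point of $\mathcal S$ is an end of one of them.
\end{proof}

\section{About the normal forms}\label{se:3}

We write $z=(x,y)$, $\rho=x^2+y^2$ and $\theta=\arg z$. The \emph{models} $\mathcal N_\mu$ are the polynomial vector fields
\begin{align}
&\dot x=1, &&\dot y=0, \label{m:0}\\
&\dot z=\mathbf Az, &&\det\mathbf A\neq0, \label{m:1}\\
&\dot x=x, &&\dot y=\mu_1y+\mu_2x^l, \label{m:2}\\
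&\dot x=x, &&\dot y=y\,Q(x^py^q), && p+qQ\not\equiv0, \label{m:3}\\
&\dot x=Q(x), &&\dot y=y, && Q\not\equiv0, \label{m:4}\\
&\dot\theta=R(\rho), &&\dot\rho=\rho\,Q(\rho), && Q\not\equiv0,\ R(0)\ne0. \label{m:5}
\end{align}
Here $l,p,q$ are fixed positive integers, $Q$ and $R$ are polynomials of degree at most $2k+1$, and $\mu$ collects the real coefficients. We recall the normal form theorem of \cite{IY91}, see also \cite{IL}.

\begin{proposition}[Ilyashenko--Yakovenko]\label{prop:6}
Let $X_\eps$ be a smooth finite-parameter family of planar vector fields. Let $z_0$ be a regular point of $X_0$, or an elementary equilibrium of order at most $k$ other than a weak focus. For each $r$ there are local coordinates $\Phi_\eps(z)$, of class $C^r$ in $(z,\eps)$ near $(z_0,0)$, that carry $X_\eps$ to a non-vanishing multiple of a model $\mathcal N_{\mu(\eps)}$ of one of the types \eqref{m:0}--\eqref{m:4}. The factor and $\mu(\eps)$ are continuous, and the type depends only on $X_0$.
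\end{proposition}

For a weak focus we prove a substitute. It is exact outside a sector, and across the sector it is very accurate near one chosen orbit.

\begin{lemma}\label{lem:7}
Let $X_\eps$ be a smooth family with a weak focus of order at most $k$ for $\eps=0$, and let $r$ and $K$ be given. There are smooth coordinates $z$, centered at the equilibrium of $X_\eps$, with the following property. For each sector $S=\{|\theta-\theta_0|\le\theta_1\}$, with $0<\theta_1<\pi$, there are uniformly Lipschitz functions $\varrho_\eps(z)$ vanishing at $0$, and local coordinates $\Phi_{\eps,\alpha}(z)$ of class $C^r$ in $(z,\eps,\alpha)$ near the origin, with $\alpha\in\R$, such that:
\begin{enumerate}[(a)]
\item outside $S$, the map $\Phi_{\eps,\alpha}$ carries $X_\eps$ to a model $\mathcal N_{\mu(\eps,\alpha)}$ of type \eqref{m:5}, up to a factor bounded away from zero and infinity, and $\mu$ is continuous;
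\item if an orbit arc from $z\notin S$ to $z'\notin S$ crosses $S$ exactly once, then an orbit arc of the model, with the same variation of the angle, arrives at $\Phi_{\eps,\alpha}(z')$ from a point at distance $O(|\varrho_\eps(z)-\alpha|^K)$ from $\Phi_{\eps,\alpha}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n_1$ large with respect to $r$, and $n_2$ large with respect to $n_1$ and $K$. After a Poincar\'e normalization of finite order, and a reflection if needed, $\theta$ increases along the orbits and
\[
\frac{d\rho}{d\theta}=\rho\,q_\eps(\rho)+O(\rho^{n_2}).
\]
Here $q_\eps$ is a polynomial, $q_0$ vanishes at $0$ with multiplicity between $1$ and $k$, and the remainder is smooth in $(|z|,\theta,\eps)$. For $\theta_0\le\theta\le\theta_0+2\pi$, let $U_\theta(\rho)$ be the solution that equals $\rho$ at $\theta_0$. Let $\widetilde U_\theta(\rho)$ be the analogous solution of
\begin{equation}\label{eq:corr}
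\frac{d\rho}{d\theta}=\rho\,q_\eps(\rho)+\rho^{n_1}w(\rho),
\end{equation}
where $w$ is a polynomial of degree less than $2K$. We write $U$ and $\widetilde U$ for the maps after a full turn.

The function $(\widetilde U-U)/\rho^{n_1}$ extends to $\rho<0$ with as many continuous derivatives as we wish, if $n_2$ is large. For $\eps=0$ and $w=0$, its $(2K-1)$-jet at $\rho=0$ vanishes. The derivative of this jet with respect to $w$ is triangular, with $2\pi$ on the diagonal. The Implicit Function Theorem gives $w=w_{\eps,\alpha}$, of class $C^r$, such that
\begin{equation}\label{eq:turn}
\widetilde U(\rho)-U(\rho)=O(|\rho-\alpha|^{2K}).
\end{equation}

The change $\rho\mapsto\widetilde U_\theta(U_\theta^{-1}(\rho))=\rho+O(\rho^{n_1})$ transforms the equation into \eqref{eq:corr} on the slit disc. Multiply the term $O(\rho^{n_1})$ by a smooth function of $\theta$ that equals $1$ outside $S$ and $0$ near $\theta_0$. The result is a $C^r$ change of coordinates on the whole disc. In the same way, $U_\theta^{-1}(\rho)$ extends from the complement of $S$ to a Lipschitz function $\varrho_\eps$. By \eqref{eq:turn}, the error after crossing $S$ is $O(|\varrho_\eps(z)-\alpha|^{2K})$ in $\rho$, and hence $O(|\varrho_\eps(z)-\alpha|^{K})$ in $|z|$.

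It remains to reduce the degree of \eqref{eq:corr}. By Kostov's theorem \cite{KR,Kos}, an analytic unfolding of a zero of multiplicity $\nu+1$ of a vector field on the line is analytically conjugate to a family of quotients of polynomials of degrees $\nu+1$ and at most $\nu$. We apply it to \eqref{eq:corr}, with its coefficients as parameters, and normalize the conjugacy $\psi$ so that $\psi(0)=0$ and $\psi'>0$. The analytic change $z\mapsto z\sqrt{\psi(\rho)/\rho}$ then gives the form \eqref{m:5}.
\end{proof}

From now on, \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM94}. We use the following standard facts \cite{DM96}. In a definable family, the sets have a bounded number of components, and the functions of one variable are piecewise $C^r$ with a bounded number of pieces. A definable set is a finite union of $C^1$ manifolds and has the same dimension as its closure.

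\begin{lemma}\label{lem:8}
Each model has an invariant proper algebraic subset $\mathcal V_\mu\subset\R^2$, outside which it has an analytic first integral $H_\mu$ with non-vanishing gradient. It is single-valued except for foci, where it is the sum of an angle and a single-valued function. For fixed $k$, the sets $\mathcal V_\mu$ and the functions $H_\mu$, with the angle restricted to $(b\pi-\pi,b\pi+\pi)$ for some integer $|b|\le7$, belong to one definable family, independent of $l$, $p$ and $q$.
\end{lemma}

\begin{proof}
For \eqref{m:0} take $H=y$. For \eqref{m:2} take
\[
\log\Bigl|y+\frac{\mu_2x^l}{\mu_1-l}\Bigr|-\mu_1\log|x|\quad\text{if }\mu_1\ne l,\qquad \frac{y}{x^l}-\mu_2\log|x|\quad\text{if }\mu_1=l.
\]
For \eqref{m:3}, \eqref{m:4} and \eqref{m:5} take, respectively,
\[
\log|x|-\int^{x^py^q}\!\!\frac{du}{u\,(p+qQ(u))},\qquad \log|y|-\int\frac{dx}{Q(x)},\qquad \theta-\int\frac{R(\rho)\,d\rho}{\rho\,Q(\rho)} .
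\]
A linear change and a time scaling, both semialgebraic in $\mathbf A$, reduce \eqref{m:1} to \eqref{m:2} with $l=1$, or to \eqref{m:5} with constant $Q$ and $R$. (For a linear center take $H=\rho$.) In all cases, $\mathcal V_\mu$ is the set where a denominator or the argument of a logarithm vanishes, together with the equilibria. The primitives are given by partial fractions, so they are definable uniformly in the coefficients. Uniformity in the exponents follows from $x^p=\pm\exp(p\log|x|)$.
\end{proof}

\section{The closing equations}\label{se:4}

Fix an integer $N>2k+1$. For a family $F$, let $\mathcal B(F)$ be the set of pairs $(\lambda,\Gamma)$ with $\Cycl(F_\lambda,\Gamma)\ge N$. Pairs $(\lambda,\Gamma)$ range over a compact metric space, and this condition is closed in $(F,\lambda,\Gamma)$. Hence, for each closed ball from a countable basis, the families for which $\mathcal B(F)$ meets the ball form a closed set. Removing the boundaries of these sets, as in Fort's theorem \cite{For}, we get a residual set of families $F$ with the following property.
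\begin{enumerate}
\item[(P)] If $(\lambda_0,\Gamma)\in\mathcal B(F)$, then $\mathcal B(F')$ is non-empty for $F'$ near $F$, and its distance to $(\lambda_0,\Gamma)$ tends to zero as $F'\to F$.
\end{enumerate}

\emph{In Sections~\ref{se:4}--\ref{se:6} we assume that $F$ satisfies (P) and Lemma~\ref{lem:4}, and that $(\lambda_0,\Gamma)\in\mathcal B(F)$ with $\Gamma$ elementary.} We will reach a contradiction when $N$ is large in terms of $k$ and $d$. We are in case (ii) or (iii) of Lemma~\ref{lem:5}. We denote by $\mathcal S$ the set of special points of $\Gamma$, and identify a neighborhood of $\Gamma$ with an open subset of $\R^2$.

\subsection*{Gates and passages}
Let $\eta>0$ be small. The \emph{gates} are the following arcs $\gamma(s)$, $|s|\le s_0$, of length less than $\eta$ and with $\gamma(0)\in\Gamma$.
\begin{itemize}
\item For each $p\in\mathcal S$ and each edge containing $p$, an arc of that edge centered at $p$. If $p$ is a vertex, the edge is prolonged smoothly beyond it.
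\item On each connection, two transversals disjoint from $\Sigma$, so near its ends that the two remaining pieces lie within $\eta/2$ of $\mathcal S$. In case (ii) we take a single transversal. These are the \emph{inner} gates.
\end{itemize}

Consider a crossing periodic orbit near $\Gamma$ of a system near $F_{\lambda_0}$. The gates cut it into \emph{passages}. A \emph{long} passage follows $\Gamma$ between the inner gates of a connection, or all around $\Gamma$ in case (ii). Any other passage is \emph{short}: it stays in one zone and within $\eta$ of a point of $\mathcal S$. At most $d(2k+1)$ orbits near $\Gamma$ meet no gate, namely small ones around weak foci, and we discard them.

Put $m=k+1$. By Lemma~\ref{lem:4}(a), if $s_0$ is small, the normal component on each side of a gate has a derivative of order at most $m$ that is bounded away from zero, uniformly for systems near $F_{\lambda_0}$. By (J), a periodic orbit crosses each gate at most $2m+1$ times, and a limit periodic set meets it in at most $4m+1$ points.

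Let $\kappa=\kappa(k,d)$ be an upper bound for the sum of the following numbers: $k$, the number of coefficients in the models of all equilibria in $\Gamma$, the number of weak foci in $\Gamma$, and four times the number of gates at vertices. It exists by Lemma~\ref{lem:5}. We set
\begin{equation}\label{eq:const}
\begin{gathered}
M=\kappa+1,\qquad D=(2m+1)(M+1),\qquad L=D+M+1,\\
K=L+2m,\qquad r=K+1 .
\end{gathered}
\end{equation}
These constants depend only on $k$ and $d$. So does a bound for the number of passages of an orbit.

\subsection*{Moving the gates}
Let $\widehat A$ be the vector space of collections $a$ that assign to each side of each gate a polynomial map $\R\to\R^2$ of degree less than $D$. Let $A\subset\widehat A$ be the subspace in which the polynomials of the gates at vertices vanish at $s=0$. The \emph{displaced gate} on a given side is $\gamma$ plus the polynomial of that side. The next lemma says that displacing the two sides independently amounts to a true perturbation of the family.

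\begin{lemma}\label{lem:9}
For small $a\in A$ there are families $F^a$, with $F^a\to F$ as $a\to0$, that have the following property. If $\lambda$ is near $\lambda_0$ and $Z_i\to F^a_\lambda$, then there are systems $\widetilde Z_i\to F_\lambda$ and maps close to the identity that carry each passage of $Z_i$ onto an orbit arc of $\widetilde Z_i$. These maps are local diffeomorphisms on each side of the gates, and send $\gamma(s)$ to the point with parameter $s$ of the corresponding displaced gate, for $s$ near $0$.
\end{lemma}

\begin{proof}
We define a map $\Psi$ on each zone, equal to the identity away from the gates. Near a point of $\mathcal S\cap\Sigma$ we take $\Psi=\id+v$, where $v$ is smooth, linear in $a$, and restricts to the given polynomials on the boundary of the zone. At a vertex this is possible because the two edges are transversal and both polynomials vanish there.

Near an inner gate, let $\varphi^\tau$ be the flow of $F_\lambda$, and let $a_\pm$ be the polynomials of the sides $\pm\tau\ge0$. Take a bump function $\beta$ with small support, equal to $1$ near $0$, and put
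\[
\Psi\bigl(\varphi^\tau(\gamma(s))\bigr)=\varphi^\tau\bigl(\gamma(s)+\beta(\tau)\beta(s)a_\pm(s)\bigr)\quad\text{for }\pm\tau\ge0 .
\]
This map jumps at the gate, but for small $\tau$ it commutes with the flow on each side. Hence $F^a_\lambda=\Psi^*F_\lambda$ equals $F_\lambda$ near the gate, and so it is smooth. A cutoff in $\lambda$ makes it a global family.

Now let $Z_i\to F^a_\lambda$. By the flow box theorem, after conjugating $Z_i$ by diffeomorphisms that tend to the identity and fix the gates, we may assume that $Z_i=F^a_\lambda$ in a fixed neighborhood of the inner gates. Then $\widetilde Z_i=F_\lambda+\Psi_*(Z_i-F^a_\lambda)$, with the last term extended by zero across the inner gates, is smooth and has the required property.
\end{proof}

\subsection*{One family containing all the perturbations}
The normal forms require a finite-parameter family, and the size of their domains restricts $\eta$. We therefore build one family that serves all values of $\eta$ at once.

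For each small $\eta$ of the form $1/\nu$, with $\nu$ an integer, fix the gates and a countable dense subset $A'$ of a small ball of $A$. By (P), for $a\in A'$ we can choose $(\lambda_a,\Gamma_a)\in\mathcal B(F^a)$, tending to $(\lambda_0,\Gamma)$ as $a\to0$. List the pairs $(\eta,a)$ in a sequence $(\eta_i,a_i)$ in which each appears infinitely often. Choose a system $Z_i$ within $1/i$ of $F^{a_i}_{\lambda_{a_i}}$, with $N$ crossing periodic orbits within $1/i$ of $\Gamma_{a_i}$, and such that
\[
\|\widetilde Z_i-F_{\lambda_{a_i}}\|_{C^i}\le2^{-i}.
\]
Using bump functions in $t$ with disjoint supports, we get a system $Y_t$, smooth in $t$, with $Y_0=0$ and $Y_{1/i}=\widetilde Z_i-F_{\lambda_{a_i}}$. The smooth family
\[
G_{\lambda,t}=F_\lambda+Y_t
\]
contains all the $\widetilde Z_i$.

We apply Proposition~\ref{prop:6} or Lemma~\ref{lem:7} to $G$ at $(\lambda_0,0)$, for each $p\in\mathcal S$ and each adjacent zone, with the constants \eqref{eq:const}. \emph{Only now do we fix $\eta$}, so small that the $2\eta$-neighborhood of each $p$ lies well inside these charts. For a long passage we use flow box charts at its two ends, chosen so that the first integral $y$ of \eqref{m:0} is preserved along it. We shrink $s_0$ if necessary.

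Each side of each gate now has a chart. In that chart the displaced gate is a curve
\begin{equation}\label{eq:curve}
c(s)=c(s;\lambda,t,\alpha,a)\in\R^2,
\end{equation}
of class $C^r$ in all its arguments and defined for all small $a\in\widehat A$. Here $\alpha$ has one coordinate for each weak focus, and the curves also depend on the choice of a sector at each weak focus.

\subsection*{Turning around a focus}
Suppose that the model at $p$ for the zone $\sigma$ is a focus. By Lemma~\ref{lem:5}, $p\in\Sigma$. The angle of $\sigma$ at $p$ is strictly between $0$ and $2\pi$, so near $p$ the zone lies on one side of a Lipschitz graph. Hence there is a cone of directions such that each ray in the cone, starting near $p$, meets the zone locally in an initial segment, possibly empty. The length of that segment tends to zero as the origin of the ray tends to $p$. The same holds for the displaced zone when $a$ is small.

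We apply this to rays from the focus, which are transversal to the field. By (J), a periodic orbit crosses each of them at most once within the zone. So no passage turns by more than $4\pi$.

At a weak focus we fix $4m+3$ disjoint sectors in the cone. For small $a$ they meet no inner gate. The orbit crosses the two edges of $\sigma$ near $p$ at most $4m+2$ times, so one of the sectors contains no endpoint of its passages. We choose that sector. At most one passage of the orbit meets it, and that passage crosses it exactly once.

\medskip

The \emph{itinerary} of an orbit records the list of gates that it crosses, the directions of crossing, the chosen sectors, and the passages that cross those sectors. The number of itineraries is bounded in terms of $k$ and $d$. For an itinerary with $n$ crossings, indexed modulo $n$, we write $\gamma_j^-$ and $\gamma_j^+$ for the displaced gates on the arriving and leaving sides of the $j$-th crossing. We write $c_j^\pm$ for the corresponding curves \eqref{eq:curve}. We have proved the following.

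\begin{lemma}\label{lem:10}
Let $a\in A'$ be small, let $i$ be large with $(\eta_i,a_i)=(\eta,a)$, and put $(\lambda,t)=(\lambda_a,1/i)$. Let $s_1,\dots,s_n$ be the parameters of the crossings of one of the periodic orbits of $Z_i$. Then $c_j^+(s_j)$ and $c^-_{j+1}(s_{j+1})$ are joined by an orbit arc of the corresponding model, which turns by at most $4\pi$ if the model is a focus. The only exception is a passage that crosses the sector of a weak focus. There the same holds after moving $c_j^+(s_j)$ by $O(|\varrho(\gamma_j^+(s_j))-\alpha|^K)$.
\end{lemma}

\section{From many periodic orbits to a center}\label{se:5}

We begin with a statement about maps of the line. If a definable cyclic system has many well spaced approximate solutions, then a correction of the same size, with controlled derivatives, makes it hold identically.

\begin{lemma}\label{lem:11}
Fix integers $n\ge1$ and $L>M\ge1$, and a definable family of analytic diffeomorphisms between intervals. There are $N_0$, $\delta_0>0$ and $C$ with the following property. Let $T_1,\dots,T_n$ belong to the family, let $b_j\in\R$, and put $\delta_j(u)=|u-b_j|$. Suppose that points $u_j^\ell$ and $v_j^\ell$, for $1\le\ell\le N_0$, satisfy
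\[
T_j(v_j^\ell)=u_{j+1}^\ell,\qquad |v_j^\ell-u_j^\ell|\le\delta_j(u_j^\ell)^L,\qquad |u_j^\ell-u_j^{\ell'}|\ge\tfrac13\delta_j(u_j^\ell)\quad(\ell\ne\ell').
\]
Suppose also that, for each $j$, the $u_j^\ell$ lie strictly on one side of $b_j$ and within $\delta_0$ of it. Then there are points $u_j^*$ in the convex hull of the $u_j^\ell$, and germs $g_j$ of $C^M$ diffeomorphisms at $u_j^*$, such that $T_j(g_j(u_j^*))=u_{j+1}^*$,
\[
T_n\circ g_n\circ\dots\circ T_1\circ g_1=\id\quad\text{near }u_1^*,
\]
and $|(g_j-\id)^{(l)}(u_j^*)|\le C\delta_j(u_j^*)^{L-l}$ for $0\le l\le M$.
\end{lemma}

\begin{proof}
For small $\delta_0$ the errors are much smaller than the gaps, so the $v_j^\ell$ are ordered like the $u_j^\ell$. After renumbering, and reflecting some of the lines, all these sequences increase with $\ell$ and all the $T_j$ are increasing.

For $|\xi|\le1$ let $g_{j,\xi}(u)=u+\xi\,\delta_j(u)^L$, which increases in both $u$ and $\xi$. We have
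\[
v_j^{\ell-1}<g_{j,-1}(u_j^\ell)\le v_j^\ell\le g_{j,1}(u_j^\ell)<v_j^{\ell+1}.
\]
Hence $T_j\circ g_{j,\xi}$ maps $[u_j^\ell,u_j^{\ell'}]$ into $[u_{j+1}^{\ell-1},u_{j+1}^{\ell'+1}]$. The return map
\[
\Pi_\xi=T_n\circ g_{n,\xi}\circ\dots\circ T_1\circ g_{1,\xi}
\]
is therefore defined on $[u_1^{n+1},u_1^{N_0-n}]$. It is strictly increasing in $\xi$, and $\Pi_{-1}(u_1^\ell)\le u_1^\ell\le\Pi_1(u_1^\ell)$ for $n<\ell\le N_0-n$.

Let $\mathcal D$ be the set of points $u$ of that interval such that $\Pi_\xi(u)=u$ for some $\xi=\xi(u)\in[-1,1]$, which is then unique. This set is definable and contains all those $u_1^\ell$. For $u\in\mathcal D$ put
\[
x_1=u,\qquad e_j=\xi(u)\,\delta_j(x_j)^L,\qquad x_{j+1}=T_j(x_j+e_j).
\]
By o-minimality, $\mathcal D$ is a union of a bounded number of points and open intervals, on each of which the following holds. The function $\xi$ is $C^{M+1}$. Each $x_j$ is constant or has non-vanishing derivative. In the latter case, the first $M+1$ derivatives of $e_j$ with respect to $x_j$ do not change sign.

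If $N_0$ is large, one of these intervals $I$ contains $u_1^{\ell-2n-1}$ and $u_1^{\ell+2n+1}$ for some $\ell$. Put $u_j^*=x_j(u_1^\ell)$. Then
\[
u_j^*\in[u_j^{\ell-n},u_j^{\ell+n}],\qquad x_j(I)\supset[u_j^{\ell-n-1},u_j^{\ell+n+1}] .
\]
So $x_j$ is not constant. By the spacing hypothesis, and since $\delta_j$ is $1$-Lipschitz, $x_j(I)$ contains the interval of radius $\delta_j(u_j^*)/3$ around $u_j^*$. On this interval $|e_j|\le(2\delta_j(u_j^*))^L$.

If $f'$ is monotone on an interval, then $|f'(x)|$ is at most $2\sup|f|$ divided by the distance from $x$ to the ends. We apply this $l$ times on shrinking intervals to $e_j$, as a function of $x_j$, and get $|e_j^{(l)}(u_j^*)|\le C\delta_j(u_j^*)^{L-l}$. It suffices to take $g_j=\id+e_j$.
\end{proof}

We now say which closing equations look like those of a center. Enlarge the itinerary by a choice, at both ends of each passage, of one of the branches of Lemma~\ref{lem:8}. Let $H^-_{j,\mu}$ and $H^+_{j,\mu}$ be the first integrals so chosen on the two sides of the $j$-th crossing, where $\mu$ now collects the coefficients of all the models.

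Let $\mathcal P$ be the space of collections $\mathbf p$ that assign, to each side of each gate crossed $h\ge1$ times, a polynomial map $\R\to\R^2$ of degree less than $h(M+1)$. Note that $h(M+1)\le D$. We write $\mathbf p_j^\pm$ for the polynomials at the $j$-th crossing. Given $u=(u_1,\dots,u_n)$, the \emph{nodes} of a gate are the $u_j$ of its crossings. If the nodes of each gate are distinct, Hermite interpolation identifies $\mathbf p$ with the arbitrary collection of the $M$-jets of $\mathbf p_j^\pm$ at $u_j$.

Let $\mathcal C\subset\R^n\times\mathcal P$ be the set of pairs $(u,\mathbf p)$, with distinct nodes on each gate, such that for some $\mu$ the germs $h_j^\pm=H^\pm_{j,\mu}\circ\mathbf p_j^\pm$ at $u_j$ are defined, have non-zero derivative, and satisfy
\begin{enumerate}
\item[(C1)] $h_j^+(u_j)=h^-_{j+1}(u_{j+1})$ for all $j$;
\item[(C2)] the composition of the germs $(h_{j+1}^-)^{-1}\circ h_j^+$, for $j=1,\dots,n$, has the $M$-jet of the identity at $u_1$.
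\end{enumerate}

Finally, let $J(u,\lambda,t,\alpha,a)\in\mathcal P$ be the collection of Hermite polynomials that interpolate the curves \eqref{eq:curve} at the nodes, each with multiplicity $M+1$. By the integral formula for divided differences, $J$ is of class $C^1$, also where nodes coincide. We let $(u,\lambda,\alpha)$ range over a compact set $\Omega$ on which $J$ is defined, and which contains all the values that occur below.

\begin{proposition}\label{prop:12}
If $N$ is large in terms of $k$ and $d$, then for every sufficiently small $a\in A'$ there are an itinerary and a point $(u,\lambda,\alpha)\in\Omega$ such that
\begin{equation}\label{eq:hit}
\bigl(u,J(u,\lambda,0,\alpha,a)\bigr)\in\overline{\mathcal C}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $a$, and let $i\to\infty$ through the indices with $(\eta_i,a_i)=(\eta,a)$. We will pass several times to a subset of the $N$ periodic orbits of $Z_i$. Each time, the number that remain tends to infinity with $N$, at a rate that depends only on $k$ and $d$. The constants in the estimates are independent of $i$.

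\smallskip
\emph{Step 1: choice of the orbits.} We keep orbits with a common itinerary. Different orbits have different values of each $s_j$. Along a subsequence, every $s_j$ converges to the parameter of a point of $\Gamma_a$ on the gate. There are at most $4m+1$ such points, so we may assume that, for each $j$, the limit is the same for all the orbits.

Let $f_j^\pm(s)=\widetilde Z_i(\gamma_j^\pm(s))\wedge(\gamma_j^\pm)'(s)$, computed with the field of the corresponding side. Some derivative of $f_j^\pm$ of order at most $m$ is bounded away from zero. Let $W_j$ consist of the zeros of the derivatives of lower order, for both signs, together with the points $0$ and $\pm s_0$. This set has bounded cardinality and depends only on the gate. Integrating successively on an interval free of $W_j$, where all these derivatives have constant sign, we get
\begin{equation}\label{eq:transv}
|f_j^\pm(s)|\ge C^{-1}\operatorname{dist}(s,W_j)^m .
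\end{equation}
We keep orbits for which, for each $j$, all the $s_j$ lie in one component $I_j$ of the complement of $W_j$. By (J), different crossings of the same gate have different components $I_j$.

Color each triple $s<s'<s''$ of values of $s_j$ according to whether $s'-s\le s''-s'$. Ramsey's theorem gives a large set of values whose triples all have one color. Let $b_j$ be its minimum if the inequality holds, and its maximum otherwise, and drop the two extreme orbits. We do this successively for $j=1,\dots,n$, and put $\delta_j(s)=|s-b_j|$. The remaining values of $s_j$ lie on one side of $b_j$, and any two different ones satisfy
\begin{equation}\label{eq:space}
|s_j-s_j'|\ge\tfrac12\delta_j(s_j),\qquad \operatorname{dist}(s_j,W_j)\ge\delta_j(s_j).
\end{equation}
Moreover, $\delta_j(s_j)\to0$ as $i\to\infty$.

If the $j$-th passage crosses the sector of a weak focus, we take $\varrho(\gamma_j^+(b_j))$ as the corresponding coordinate of $\alpha$. The error in Lemma~\ref{lem:10} is then $O(\delta_j(s_j)^K)$. The other coordinates of $\alpha$ are taken to be zero.

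\smallskip
\emph{Step 2: definable closing equations.} Let $P_j^\pm$ be the Taylor polynomial of $c_j^\pm$ at $b_j$ of degree $K-1$. Fix an orbit and write $\delta=\delta_j(s_j)$. If $\varphi^\tau$ is the flow of the model, the map $(s,\tau)\mapsto\varphi^\tau(P_j^\pm(s))$ has bounded $C^2$ norm. By \eqref{eq:transv} and \eqref{eq:space}, its Jacobian at $(s_j,0)$ is at least a constant times $\delta^m$ in absolute value. Since $K>2m$, the Inverse Function Theorem shows that every point within $O(\delta^K)$ of $P_j^\pm(s_j)$ is the image of a point within $O(\delta^{K-m})$ of $(s_j,0)$.

Together with Lemma~\ref{lem:10}, this gives numbers
\[
u_j=s_j+O(\delta^{K-m}),\qquad v_j=s_j+O(\delta^{K-m}),
\]
such that $P_j^+(v_j)$ and $P^-_{j+1}(u_{j+1})$ lie on one orbit of the model. Both curves are transversal to the model at these points. For a focus, the arc between them turns by less than $5\pi$.

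A curve that is transversal to the model at a point of $\mathcal V_\mu$ meets $\mathcal V_\mu$ there in an isolated point, because $\mathcal V_\mu$ is algebraic, invariant and proper. By o-minimality, only a bounded number of orbits give points on $\mathcal V_\mu$, and we discard them. Keeping orbits with the same branches, we obtain
\[
H^+_{j,\mu}(P_j^+(v_j))=H^-_{j+1,\mu}(P^-_{j+1}(u_{j+1})).
\]
The set where $H^\pm_{j,\mu}\circ P_j^\pm$ is defined and has non-zero derivative has a bounded number of components. We keep orbits that use the same components, and on these we define
\[
T_j=(H^-_{j+1,\mu}\circ P^-_{j+1})^{-1}\circ(H^+_{j,\mu}\circ P_j^+).
\]
The $T_j$ belong to a definable family that depends only on $k$ and $d$, and $T_j(v_j)=u_{j+1}$. By \eqref{eq:space} and $K-m>L$, the hypotheses of Lemma~\ref{lem:11} hold for large $i$, provided that $N$ is large in terms of $k$ and $d$.

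\smallskip
\emph{Step 3: the center.} Let $u^*$ and $g_j$ be given by Lemma~\ref{lem:11}, and put $\delta_j^*=\delta_j(u_j^*)$. By \eqref{eq:space}, $u_j^*$ lies in $I_j$ at distance at least $\delta_j^*/2$ from $W_j$, and hence from the other nodes of its gate. Let $\mathbf p\in\mathcal P$ be determined by the $M$-jets of $P_j^-$ and $P_j^+\circ g_j$ at $u_j^*$. Then $(u^*,\mathbf p)\in\mathcal C$.

These jets differ from those of $c_j^\pm$ by $O((\delta_j^*)^{L-M})$. The Hermite basis polynomials attached to the node $u_j^*$ have coefficients $O((\delta_j^*)^{-D})$, in view of its distance to the other nodes. Since $L=D+M+1$, we get
\[
\mathbf p-J(u^*,\lambda_a,1/i,\alpha,a)=O\bigl(\max_j\delta_j^*\bigr)\longrightarrow0 .
\]
Along a subsequence the itinerary is constant and $(u^*,\alpha)$ converges. The limit satisfies \eqref{eq:hit} with $\lambda=\lambda_a$.
\end{proof}

\section{The centers are exceptional}\label{se:6}

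\begin{proposition}\label{prop:13}
For each itinerary, the elements $a$ of a small closed ball of $A$ that satisfy \eqref{eq:hit} for some $(u,\lambda,\alpha)\in\Omega$ form a closed set of measure zero.
\end{proposition}

\begin{proof}
The set is closed because $\Omega$ is compact. To estimate the dimension of $\mathcal C$, fix $\mu$, and fix $u$ with distinct nodes. The first integrals have non-vanishing gradient, so the map from $\mathbf p$ to the $M$-jets of the $2n$ germs $h_j^\pm$ is a submersion where it is defined. In terms of these jets, (C1) imposes $n$ independent conditions on the values, and (C2) determines the first $M$ derivatives of $h_1^+$ from the other jets. Thus $\mathbf p$ is confined to codimension $n+M$. Letting $u$ and $\mu$ vary, and using that $\mathcal C$ is definable, we get
\[
\operatorname{codim}\overline{\mathcal C}\ge n+M-\dim\mu\quad\text{in }\R^n\times\mathcal P .
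\]

Next, the $C^1$ map $(u,\lambda,\alpha,a)\mapsto(u,J(u,\lambda,0,\alpha,a))$, with $a\in\widehat A$, is a submersion. Indeed, a variation $\dot a$ on one side of a gate changes the curve \eqref{eq:curve} by $D\Phi\cdot\dot a$, where $\Phi$ is the chart. Hermite interpolation is reduction modulo $\prod(s-u_j)^{M+1}$, a polynomial of degree at most $D$, the product being over the nodes of the gate. The variations $\dot a$ give all the residues, and multiplication by the invertible matrix $D\Phi$ is a bijection on residues.

Hence the preimage of $\overline{\mathcal C}$ is contained in a finite union of $C^1$ manifolds of dimension at most
\[
k+\dim\alpha+\dim\mu+\dim\widehat A-M\le\dim A+\kappa-M=\dim A-1 .
\]
Its image under a linear projection onto $A$ has measure zero and contains the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $N=N(k,d)$ as in Proposition~\ref{prop:12}, and let $F$ satisfy (P) and Lemma~\ref{lem:4}. Suppose that $\mathcal B(F)$ contains a pair $(\lambda_0,\Gamma)$ with $\Gamma$ elementary. By Propositions~\ref{prop:12} and~\ref{prop:13}, all small elements of $A'$ lie in a finite union of closed sets of measure zero. This is impossible, because $A'$ is dense in a ball of $A$. So the theorem holds with $E(k,d)=N-1$.
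\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The property is open by definition, so it suffices to prove it for the families $F$ of the previous proof that have only elementary equilibria. Suppose that there are families $F^i\to F$ and parameters $\lambda_i\to\lambda$ for which the number of crossing periodic orbits tends to infinity. The space of non-empty compact subsets of $\Sp$ is compact. So, along a subsequence, we can select $E(k,d)+1$ orbits that converge to the same set $\Gamma$. This contradicts Theorem~\ref{thm:1}.

Now consider a closed trajectory that is not a crossing periodic orbit, and that contains no vertex and no tangency. It meets an attracting or repelling sliding segment, which it cannot leave in forward or backward time, respectively. Hence it is a whole closed edge. By Lemma~\ref{lem:4}(a), the number of tangencies is bounded for all families near $F$. This bounds the number of pairwise disjoint closed trajectories.
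\end{proof}

\section{An example: two colliding foci}\label{se:7}

The piecewise linear systems studied in \cite{FPTT} are
\begin{equation}\label{eq:pwl}
\left\{\begin{aligned}\dot x&=2\gamma_Lx-y-b,\\ \dot y&=(1+\gamma_L^2)x-\alpha_L,\end{aligned}\right.\ \text{ for }x<0,\qquad
\left\{\begin{aligned}\dot x&=2\gamma_Rx-y+b,\\ \dot y&=(1+\gamma_R^2)x-\alpha_R,\end{aligned}\right.\ \text{ for }x>0 .
\end{equation}
Let $Z$ be a nonlinear system whose two fields have foci at the origin with these linear parts. Add to $Z$ the constant terms of \eqref{eq:pwl} multiplied by $\eps$, and rescale the plane by $\eps$. On compact sets the result is \eqref{eq:pwl} up to $O(\eps)$. So the three hyperbolic limit cycles found in \cite{FPTT} give $\Cycl(Z,\{0\})\ge3$ for an open set of values of $(\gamma_L,\gamma_R)$.

An upper bound for the limit cycles of \eqref{eq:pwl} does not by itself bound this cyclicity. Periodic orbits much larger than $\eps$ escape to infinity in the rescaling. Moreover, when $\gamma_L+\gamma_R=0$ the family \eqref{eq:pwl} contains the centers classified in \cite{FPTT}, and near them the count is decided by the nonlinear terms. If those terms are absent, the origin is surrounded by periodic orbits and its cyclicity is infinite, so some genericity is necessary. Corollary~\ref{coro:3} shows that it is also sufficient. In a generic $k$-parameter family, at most $E(k,2)$ crossing limit cycles are born in such a collision, for all values of $\gamma_L$ and $\gamma_R$, including $\gamma_L=\gamma_R=0$.

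\end{document}
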